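\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\ZZ{{\mathcal Z}}
\def\HH{{\mathbf H}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\dirac{\boldsymbol{\delta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\bar}{\overline}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Fluctuations of diffusions annihilating through a membrane:\\
a short proof by deleting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
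Two families of reflected diffusions move in adjacent Lipschitz domains and annihilate in pairs near the common interface. Chen and Fan proved a functional central limit theorem for this system on a short time interval, using a second order expansion of its correlation functions. We give a short proof that uses no correlation functions. Deleting one particle changes the configuration by exactly one particle at every later time. A first moment bound for this discrepancy, combined with the Efron--Stein inequality, gives both tightness and the Boltzmann--Gibbs principle. The proof works on every bounded time interval and under a weaker condition on the annihilation distance.
\end{abstract}

\tableofcontents

\section{Introduction}

The annihilating diffusion model of Chen and Fan \cite{CF17} describes positive and negative charges in a solar cell. It starts with $N$ particles in each of two adjacent domains $D_+,D_-\subset\R^d$. The particles move as independent reflected diffusions. Two particles of opposite signs that are within a distance $\delta_N$ of the same point of the interface $I$ annihilate at a rate of order $(N\delta_N^{d+1})^{-1}$. As $N\to\infty$, the empirical measures converge to the solution of two heat equations coupled by a nonlinear boundary condition on $I$.

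The main theorem of \cite{CF16} states that the centred empirical measures, multiplied by $\sqrt N$, converge to a generalized Ornstein--Uhlenbeck process. It assumes $\liminf_N N\delta_N^{2d}>0$ and holds on an interval $[0,T_0]$ whose length depends on the initial densities. The difficulty lies in the Boltzmann--Gibbs principle \cite{BR84}, which allows the quadratic annihilation term to be replaced by its linearization. Following Dittrich \cite{Di88}, Chen and Fan expand all correlation functions to second order, by comparing the BBGKY hierarchy with two auxiliary hierarchies. They then estimate two-time correlation functions and find cancellations among the leading terms. The restriction on time comes from the convergence of these expansions. See \cite{Fan19} for an account of the method. We are not aware of another proof of the theorem.

In this paper we prove the theorem by comparing the system with the same system with one particle deleted. At each time the two differ by a single particle, the \emph{tracer}. The Efron--Stein inequality bounds the variance of the linearization error by the fluctuation of the density that the tracer sees. The tracer depends on that density, but the dependence disappears, at negligible cost, when we delete the few particles that have carried the tracer. This argument occupies Sections \ref{S:tracer} and \ref{S:BG}. The rest is Gronwall's inequality and the martingale central limit theorem. The resulting Theorem \ref{T:main} holds on every interval $[0,T]$ and requires only $N\delta_N^d\to\infty$. No result of \cite{CF15,CF16,CF17} is used in its proof.

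Several ingredients are known. Couplings by discrepancies in two-type annihilating random walks go back to Bramson and Lebowitz \cite{BL91}, and the tracer is described by Cabezas, Rolla and Sidoravicius \cite[Section 3.1]{CRS18}. The same combinatorial fact is the alternating path property of greedy matchings; see for instance \cite{TWZ19}. Summing over chains of interactions is in the spirit of the interaction graphs of Graham and M\'el\'eard \cite{GM94}. Duerinckx \cite{Du21} and Bernou and Duerinckx \cite{BD24} use the Efron--Stein inequality and its higher order versions for mean field systems with smooth interactions. The state space, and the idea of testing against the backward linearized equation, are taken from \cite{CF15,CF16}. Our contribution is the proof of the Boltzmann--Gibbs principle (Theorem \ref{T:BG}) for a singular interaction, and the reduction of the whole theorem to the one estimate in Lemma \ref{L:chain}.

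\section{Notations}

\begin{tabular}{ll}
$\|\cdot\|$, $\|\cdot\|_2$ & the uniform norm, and the norm of $L^2(\mathbb P)$\\
$\nu(g)$ & the integral of $g$ against a (signed) measure $\nu$\\
$\dirac_x$ & the unit mass at $x$\\
$g\otimes h$, $g^\oplus$ & the functions $(x,y)\mapsto g(x)h(y)$ and $(x,y)\mapsto g(x)+g(y)$\\
$\sigma$ & the $(d-1)$-dimensional Hausdorff measure\\
$c_d$ & the volume of the unit ball of $\R^d$\\
$\langle L\rangle$ & the predictable quadratic variation (bracket) of a martingale $L$\\
$D([0,T],H)$ & the Skorokhod space of $H$-valued paths
\end{tabular}

\medskip
The time horizon $T>0$ is arbitrary and fixed. Constants $C$ may depend on $T$ and on the data of the model, but not on $N$ or on test functions. We often omit the index $N$. Numbered items of \cite{CF16} refer to its arXiv version.

\section{Model description and assumptions}

\begin{assumption}[Geometric setting]\label{A:geom}
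$D_+$ and $D_-$ are disjoint bounded Lipschitz domains in $\R^d$, $d\ge1$, and $I:=\partial D_+\cap\partial D_-$. The functions $\rho_\pm\in W^{1,2}(D_\pm)\cap C(\bar D_\pm)$ are strictly positive. The matrix fields $\mathbf a_\pm$ are symmetric, bounded and uniformly elliptic, with entries in $W^{1,2}(D_\pm)$.
\end{assumption}

We treat both species at once by working on the \emph{disjoint} union $E:=\bar D_+\sqcup\bar D_-$. A function $\psi$ on $E$ is a pair $(\psi_+,\psi_-)$, and each $z\in I$ has two copies $z^\pm\in\bar D_\pm$. Put
\[
m(dx):=\rho_\pm(x)\,dx,\qquad \Gamma\psi:=\mathbf a_\pm\nabla\psi\cdot\nabla\psi\qquad\text{on }D_\pm,
\]
and $W^{1,2}:=W^{1,2}(D_+)\times W^{1,2}(D_-)$. The reflected diffusion on $E$ is the process associated with the Dirichlet form $\frac12m(\Gamma\psi)$, $\psi\in W^{1,2}$, on $L^2(m)$. Its generator is $\A=\frac1{2\rho}\nabla\cdot(\rho\,\mathbf a\nabla)$ with conormal reflection. We write $P_t$ for its semigroup and $p_t(x,y)$ for its transition density with respect to $m$. It never leaves the component in which it starts.

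\begin{assumption}[Annihilation distance]\label{A:dist}
$\delta_N\to0$ and $\eps_N:=(N\delta_N^d)^{-1/2}\to0$.
\end{assumption}

\begin{assumption}[Annihilation potential]\label{A:pot}
The functions $\ell_N\in C(\bar D_+\times\bar D_-)$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $0\le\ell_N\le C\delta_N^{-(d+1)}$, and $\ell_N(x,y)=0$ unless $|x-z|\vee|y-z|\le\delta_N$ for some $z\in I$.
\item[\rm(b)] There is a continuous $\lambda_*\ge0$ on $I$ such that, for every $F\in C(\bar D_+\times\bar D_-)$,
\[
\iint F(x,y)\,\ell_N(x,y)\,dx\,dy\longrightarrow\int_IF(z,z)\,\lambda_*(z)\,\sigma(dz).
\]
\end{enumerate}
\end{assumption}

Assumption \ref{A:dist} follows from the condition $\delta_N\to0$, $\liminf_NN\delta_N^{2d}>0$ of \cite{CF16}. Lemma \ref{L:Mink} shows that the potentials of \cite{CF16} satisfy Assumption \ref{A:pot}.

Extend $\ell=\ell_N$ to a symmetric function on $E\times E$ that vanishes when both points lie in the same component. By (b), the measures $\ell_N\cdot m\otimes m$ converge weakly on $E\times E$ to
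\[
\Lambda:=\int_I\big(\dirac_{(z^+,z^-)}+\dirac_{(z^-,z^+)}\big)\,(\lambda_*\rho_+\rho_-)(z)\,\sigma(dz).
\]

\medskip\noindent\textbf{The particle system.}
Fix a nonnegative $u_0\in C(E)$ with $\int_{D_\pm}u_0\,dm=1$. There are $N$ positive and $N$ negative labels. To each label $i$ attach an independent reflected diffusion $X_i$, defined for all times, whose initial law is the restriction of $u_0m$ to the component of that sign. To each pair $\{i,j\}$ of opposite signs attach an independent unit rate Poisson process $\Pi_{ij}$ on $(0,\infty)^2$. The pair \emph{rings} at time $t$ if $(t,h)\in\Pi_{ij}$ for some $h\le\ell(X_i(t),X_j(t))/N$. Almost surely the rings in $[0,T]$ are finite in number and occur at distinct times.

All labels start alive. When a pair rings and both of its labels are alive, both die. Thus a living pair at $(x,y)$ annihilates at rate $\ell(x,y)/N$, which is the dynamics of \cite[Lemma 5.5]{CF16}. The empirical measure and its mean are
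\[
\mu_t:=\frac1N\sum_{i\text{ alive at }t}\dirac_{X_i(t)},\qquad \bar\mu_t:=\E\mu_t=f_t\,m .
\]
Each $X_i(t)$ has density at most $\|u_0\|$. Hence the density $f=f^N$ exists, and we take a Borel version with $0\le f\le\|u_0\|$.

\medskip\noindent\textbf{The hydrodynamic limit.}
For $F$ on $E\times E$ put $G_tF(x):=\int p_t(x,y)F(y,y')\,\Lambda(dy,dy')$, and consider
\begin{equation}\label{E:u}
u_t=P_tu_0-\int_0^tG_{t-s}(u_s\otimes u_s)\,ds .
\end{equation}
This is the mild form of $\partial_tu_\pm=\A u_\pm$ with the boundary condition $\frac12\partial_\nu u_\pm=\lambda_*\rho_\mp u_+u_-\1_I$, where $\nu$ is the inward conormal.

\begin{prop}\label{P:u}
Equation \eqref{E:u} has a unique solution $u\in C([0,T]\times E)$. It satisfies $0\le u\le\|u_0\|$, and $\sup_{t\le T}\|f^N_t-u_t\|_{L^\infty(m)}\to0$.
\end{prop}

The proof is given in Section \ref{S:final}.

\section{Fluctuation process}

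The fluctuation process is
\[
\ZZ^N_t:=\sqrt N\,\xi_t,\qquad \xi_t:=\mu_t-\bar\mu_t .
\]
In the notation of \cite{CF16} it is $\mathcal Y^{N,+}_t\oplus\mathcal Y^{N,-}_t$.

Let $(\phi_k)_{k\ge1}$ be an orthonormal basis of $L^2(m)$ with $\A\phi_k=-\theta_k\phi_k$ and $0\le\theta_1\le\theta_2\le\cdots$. It consists of the Neumann eigenfunctions of both domains. The Hilbert space $\HH_{-\alpha}$ is defined by the norm
\[
|\nu|^2_{-\alpha}:=\sum_k(1+\theta_k)^{-\alpha}\,\nu(\phi_k)^2 .
\]
By the heat kernel facts (F1) recalled in Section \ref{S:prelim}, each $\phi_k$ is continuous and $\sum_je^{-\theta_jt}\phi_j(x)^2=p_t(x,x)\le Ct^{-d/2}$ for $t\le1$. Taking $t=(1+\theta_k)^{-1}$ gives $\sum_{j\le k}\phi_j(x)^2\le C(1+\theta_k)^{d/2}$. Keeping the last term, or integrating in $x$, we get
\begin{equation}\label{E:eigen}
\|\phi_k\|^2\le C(1+\theta_k)^{d/2},\qquad k\le C(1+\theta_k)^{d/2}.
\end{equation}
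In particular $\sum_k(1+\theta_k)^{-\beta}<\infty$ for $\beta>d/2$. For $\alpha>d$ it follows that $x\mapsto\dirac_x$ is continuous from $E$ to $\HH_{-\alpha}$, so $\ZZ^N$ has paths in $D([0,T],\HH_{-\alpha})$.

\section{Main results and key ideas}

\subsection{Main results}

For $t\le T$ and $\phi\in C(E)$, the backward linearized equation is
\begin{equation}\label{E:v}
v_s=P_{t-s}\phi-\int_s^tG_{r-s}\big(v_r^\oplus\cdot(1\otimes u_r)\big)\,dr,\qquad 0\le s\le t .
\end{equation}
This is the mild form of $-\partial_sv_\pm=\A v_\pm$, $v_t=\phi$, with $\frac12\partial_\nu v_\pm=\lambda_*(v_++v_-)\rho_\mp u_\mp\1_I$. We show in Lemma \ref{L:dual} that it has a unique continuous solution $Q_{s,t}\phi:=v_s$, and that $v\in L^2(0,t;W^{1,2})$.

Define the quadratic forms
\begin{align}
q^{\rm in}(\psi)&:=\sum_\pm\Big[\int_{D_\pm}\psi^2u_0\,dm-\Big(\int_{D_\pm}\psi\, u_0\,dm\Big)^2\Big],\notag\\
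q_s(\psi)&:=m(u_s\,\Gamma\psi)+\int_I\lambda_*\,(\psi_++\psi_-)^2\,u_+(s)u_-(s)\,\rho_+\rho_-\,d\sigma .\label{E:q}
\end{align}
Let $\ZZ_0$ be the centred Gaussian field on $L^2(m)$ with variance $q^{\rm in}$. Independently, let $M$ be the centred Gaussian field with independent increments in $t$ and $\Var M_t(\psi)=\int_0^tq_s(\psi)\,ds$, $\psi\in W^{1,2}$.

The trace theorem gives $q_s(\psi)\le C\|\psi\|_{W^{1,2}}^2$, and so $q_s(\phi_k)\le C(1+\theta_k)$. By Doob's inequality and \eqref{E:eigen}, $M$ is therefore a continuous square integrable $\HH_{-\alpha}$-valued martingale for $\alpha>1+d/2$. Also, the Wiener integral $\int_0^tdM_s(w_s)$ extends by isometry from step functions to all $w\in L^2(0,t;W^{1,2})$. It is centred Gaussian with variance $\int_0^tq_s(w_s)\,ds$. Finally, write $(\mathbf U_{(t,s)}\nu)(\phi):=\nu(Q_{s,t}\phi)$.

\begin{thm}[Fluctuation limit]\label{T:main}
Suppose that Assumptions \ref{A:geom}--\ref{A:pot} hold. For every $T>0$ and every $\alpha>d\vee(d/2+2)$, the processes $\ZZ^N$ converge in law in $D([0,T],\HH_{-\alpha})$ to the continuous Gaussian process
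\[
\ZZ_t\overset{\mathcal L}{=}\mathbf U_{(t,0)}\ZZ_0+\int_0^t\mathbf U_{(t,s)}\,dM_s .
\]
That is, jointly in $t\in[0,T]$ and $\phi\in\{\phi_k\}$,
\begin{equation}\label{E:OU}
\ZZ_t(\phi)\overset{\mathcal L}{=}\ZZ_0(Q_{0,t}\phi)+\int_0^tdM_s(Q_{s,t}\phi).
\end{equation}
\end{thm}

\begin{remark}\label{R:compare}
Theorem \ref{T:main} contains \cite[Theorem 5.1]{CF16}, which treats $\alpha>d+2$, $\liminf_NN\delta_N^{2d}>0$ and a short interval $[0,T_0]$. Some constants in that statement need correcting.

First, the Minkowski formula \cite[(3.2)]{CF16} would give $\lambda_*=\lambda$, where $\lambda$ is the annihilation parameter used there. The correct value is $\lambda_*=2^{(d-5)/2}\lambda$, by Lemma \ref{L:Mink}. For example, when $D_+=(0,1)$ and $D_-=(-1,0)$, the interaction region is a quarter of a disc. This only rescales the parameter. With $\lambda_*$ in place of $\lambda$, \eqref{E:q} is the covariance in \cite[(5.3)]{CF16}.

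Second, the factor $\frac12$ and the weights $\rho_\pm$ are not placed consistently in \cite{CF16}. Equations \eqref{E:u} and \eqref{E:v} are those dictated by the pair rate $\ell/N$ and the initial law $u_0\rho\,dx$. The rate $\ell/(2N)$ of \cite{CF17} is covered by halving $\ell$.
\end{remark}

\subsection{Idea of proof}

For a bounded function $w$ on $[0,T]\times E$, annihilation contributes $-\mu_r^{\otimes2}(K_r)$ to the drift of $\mu_r(w_r)$, where
\[
K_r:=\tfrac12\,\ell\,w_r^\oplus .
\]
We expand this term around the exact mean $\bar\mu_r$. Put
\begin{gather*}
B_r\psi(x):=\int\ell(x,y)\,\big(\psi(x)+\psi(y)\big)f_r(y)\,m(dy),\\
V_t[w]:=\int_0^t\ZZ^N_r(B_rw_r)\,dr,\qquad
R_t[w]:=\sqrt N\int_0^t\big(\xi_r^{\otimes2}(K_r)-\E\,\xi_r^{\otimes2}(K_r)\big)\,dr .
\end{gather*}
Since $K_r$ is symmetric, $\mu_r^{\otimes2}(K_r)=\bar\mu_r^{\otimes2}(K_r)+\xi_r(B_rw_r)+\xi_r^{\otimes2}(K_r)$. Hence
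\begin{equation}\label{E:split}
\sqrt N\int_0^t\big(\mu_r^{\otimes2}(K_r)-\E\,\mu_r^{\otimes2}(K_r)\big)\,dr=V_t[w]+R_t[w].
\end{equation}
The Boltzmann--Gibbs principle is the assertion that $R[w]\to0$. As $R[w]$ is centred, it is enough to bound a variance, and this is what the Efron--Stein inequality does.

\medskip\noindent\textbf{Outline of proof.}
\begin{enumerate}
\item[] Step 1. Deleting a particle leaves one tracer, whose law we bound (Lemmas \ref{L:one} and \ref{L:chain}).
\item[] Step 2. The Efron--Stein inequality controls $\xi$, $V$ and $R$ (Lemma \ref{L:var} and Theorem \ref{T:BG}).
\item[] Step 3. $\ZZ^N$ has a martingale decomposition for time-dependent test functions (Lemma \ref{L:Ito}).
\item[] Step 4. The mean $f^N$ and the solutions of the backward equations converge (Lemma \ref{L:dual}).
\item[] Step 5. The finite dimensional distributions converge, by the martingale central limit theorem.
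\item[] Step 6. $\ZZ^N$ is tight, by Step 2 and Kolmogorov's criterion.
\end{enumerate}

\section{Proofs}

We write $\delta=\delta_N$ and $\eps=\eps_N$, and we take $N$ so large that $\delta,\eps\le1$.

\subsection{Preliminaries}\label{S:prelim}

\subsubsection{Standard facts}

We use the following published results.

\begin{enumerate}
\item[(F1)] \emph{Heat kernel} \cite{BH91,GSC11}. The density $p$ is symmetric and continuous on $(0,\infty)\times E\times E$, $P_t1=1$, and $p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}$ for $t\le T\vee1$. In particular $P_t$ is strongly continuous on $C(E)$.

\item[(F2)] \emph{Fukushima's decomposition} \cite[Section 5.2]{FOT}. Let $X$ be a reflected diffusion with a bounded initial density, and let $\psi$ be a finite linear combination of the $\phi_k$. Then $\psi(X_t)-\psi(X_0)-\int_0^t\A\psi(X_s)\,ds$ is a continuous martingale with bracket $\int_0^t\Gamma\psi(X_s)\,ds$.

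\item[(F3)] \emph{Efron--Stein inequality} \cite{ES81}, \cite[Theorem 3.1]{BLM13}. Let $F$ and $F_i$ be square integrable functions of independent variables $\omega_1,\dots,\omega_n$, with $F_i$ not depending on $\omega_i$. Then $\Var F\le\sum_i\E(F-F_i)^2$.

\item[(F4)] \emph{Martingale central limit theorem} \cite[Section VIII.3]{JS03}. Let $L^N$ be square integrable martingales starting from $0$, with jumps bounded by constants that tend to $0$. Suppose that $\langle L^N\rangle_t\to c(t)$ in probability for each $t$, where $c$ is continuous and deterministic. Then $L^N$ converges in law in the Skorokhod space to the continuous centred Gaussian martingale with variance function $c$.

\item[(F5)] \emph{Kolmogorov's criterion} \cite[I.2 and XIII.1]{RY99}. For each $a>0$, the continuous processes $H$ on $[0,T]$ with $H_0=0$ and $\E(H_t-H_s)^2\le a|t-s|^{3/2}$ form a tight family, and they satisfy $\E\sup_tH_t^2\le Ca$.
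\end{enumerate}

\subsubsection{Estimates near the interface}

Put $b(x):=\delta^{-1}\1\{\dist(x,I)\le\delta\}$ for $x\in E$. Since the boundaries are Lipschitz, the integral of $b$ over any Euclidean ball of radius $r$ is at most $Cr^{d-1}$. Summing the Gaussian bound over the balls of radii $2^j\sqrt t$ gives
\begin{equation}\label{E:b}
m(b)\le C,\qquad \|P_tb\|\le Ct^{-1/2}\quad(0<t\le T).
\end{equation}
Assumption \ref{A:pot}(a) gives $\ell(x,y)\le C\delta^{-d}b(x)\1\{|x-y|\le2\delta\}$. Hence
\begin{equation}\label{E:l}
\|\ell(x,\cdot)\|\le C\delta^{-d}b(x),\qquad m\big(\ell(x,\cdot)\big)\le Cb(x),\qquad m\big(\ell(x,\cdot)^2\big)\le C\delta^{-d}b(x)^2 .
\end{equation}
In particular $|B_r\psi|\le C\|\psi\|\,b$.

Define $G^N_t$ like $G_t$, with $\ell_N\cdot m\otimes m$ in place of $\Lambda$. Then
\begin{gather}
\|G^N_tF\|+\|G_tF\|\le Ct^{-1/2}\|F\|,\label{E:G1}\\
\int_0^T\sup_{s\le T}\|(G^N_r-G_r)F_s\|\,dr\longrightarrow0\qquad\text{for }F\in C([0,T]\times E\times E).\label{E:G2}
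\end{gather}
Indeed, $G^N_t1\le CP_tb$ by \eqref{E:l}, and $G^N_t1\to G_t1$ by weak convergence, so \eqref{E:G1} follows from \eqref{E:b}. For fixed $r>0$, the functions $(y,y')\mapsto p_r(x,y)F_s(y,y')$ form a compact subset of $C(E\times E)$ as $x$ and $s$ vary. Weak convergence is uniform on such a set, and \eqref{E:G2} follows by dominated convergence. By \eqref{E:G1} and the continuity of $p$, time integrals such as $\int_0^tG_{t-s}F_s\,ds$ and $\int_0^tG^N_{t-s}F_s\,ds$ are continuous in $(t,x)$ for bounded Borel $F$.

For $\beta$ large, the map $h\mapsto C\int_0^t(t-s)^{-1/2}h(s)\,ds$ has norm at most $\frac12$ with respect to $\sup_{t\le T}e^{-\beta t}|h(t)|$. Thus, for bounded measurable $h\ge0$,
\begin{equation}\label{E:Gron}
h(t)\le a+C\int_0^t(t-s)^{-1/2}h(s)\,ds\ \ \text{on }[0,T]\quad\Longrightarrow\quad \sup h\le C'a .
\end{equation}
In the same norm, a Volterra equation whose integrand is Lipschitz with constant $C(t-s)^{-1/2}$ is solved uniquely by the contraction principle. Both statements also apply backward in time.

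\subsubsection{Minkowski content}

The next lemma serves only to show that our assumptions include those of \cite{CF16}. Let
\[
I^\delta:=\{(x,y)\in D_+\times D_-:\ |x-z|^2+|y-z|^2<\delta^2\text{ for some }z\in I\}.
\]

\begin{lem}\label{L:Mink}
Let $\widehat\lambda\in C(\bar D_+\times\bar D_-)$, $\lambda(z):=\widehat\lambda(z,z)\ge0$ on $I$, and $\widehat\ell_\delta:=\widehat\lambda\,\1_{I^\delta}/(c_{d+1}\delta^{d+1})$. Suppose that $\ell_\delta\in C(\bar D_+\times\bar D_-)$, that $0\le\ell_\delta\le\widehat\ell_\delta$ on $D_+\times D_-$, and that $\ell_\delta-\widehat\ell_\delta\to0$ in $L^2(D_+\times D_-)$ as $\delta\to0$. Then $\ell_N:=\ell_{\delta_N}$ satisfies Assumption \ref{A:pot} with $\lambda_*=2^{(d-5)/2}\lambda$.
\end{lem}

\begin{proof}
Part (a) is immediate. For (b) it suffices to show that, for continuous $F$,
\[
\delta^{-(d+1)}\int_{I^\delta}F\,dx\,dy\longrightarrow2^{(d-5)/2}c_{d+1}\int_IF(z,z)\,\sigma(dz).
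\]
By a partition of unity in $x$, we may work in a chart where $D_+=\{x_d>\Phi(x')\}$ with $\Phi$ Lipschitz. Put $z=(x',\Phi(x'))$, $x=z+\delta se_d$ and $y=z+\delta\eta$, with $s>0$ and $\eta\in\R^d$. Then $\delta^{-(d+1)}dx\,dy=dx'\,ds\,d\eta$, and $s+|\eta|\le C$ on $I^\delta$. If $z\notin I$, the integrand vanishes for small $\delta$, since $I$ is closed.

For $\sigma$-almost every $z\in I$, both boundaries have a tangent plane at $z$, and $x'$ is a Lebesgue density point of the projection of $I$. The domains are disjoint, so the two planes are the same plane $H$. Let $n$ be its unit normal pointing into $D_+$, and $\pi$ the orthogonal projection on $H$. When we magnify at $z$, the set $D_-$ converges to $\{\eta\cdot n<0\}$ and $I$ converges to $H$. Hence $\1_{I^\delta}(x,y)$ converges, for almost every $(s,\eta)$, to the indicator of
\[
\Big\{s>0,\ \ \eta\cdot n<0,\ \ (sn_d)^2+(\eta\cdot n)^2+\tfrac12|\pi(\eta-se_d)|^2<1\Big\}.
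\]
This set is a linear image of a quarter of the unit ball of $\R^{d+1}$, and its volume is $2^{(d-1)/2}c_{d+1}/(4n_d)$. Since $\sigma(dz)=dx'/n_d$, dominated convergence finishes the proof.
\end{proof}

\subsection{The tracer of a deleted particle}\label{S:tracer}

For a set $J$ of labels, let $\mu^J$ be the empirical measure of the system with the same paths and rings, but with the labels of $J$ dead from the start. We keep the normalization $1/N$, and write $\mu^i$ for $\mu^{\{i\}}$. Let $\G_J$ be the $\sigma$-field generated by the $X_j$ and $\Pi_{jk}$ with $j,k\in J$. Then $\mu^J$ is independent of $\G_J$.

\begin{lem}[Step 1]\label{L:one}
Let $i\notin J$. At each time, exactly one label is alive in one of the systems $\mu^J,\mu^{J\cup\{i\}}$ and dead in the other. This label is initially $i$. It changes only by passing to a label with which it rings, and it never takes the same value again after leaving it.
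\end{lem}

\begin{proof}
Proceed by induction over the rings. Let $j$ be the exceptional label. A ring that does not involve $j$ has the same effect in both systems. A ring of $\{j,k\}$ has no effect if $k$ is dead in both. If $k$ is alive in both, the ring kills $j$ and $k$ in the system where $j$ is alive, and does nothing in the other. Then $k$ is the exceptional label, and $j$ is dead in both systems for ever.
\end{proof}

For $J=\emptyset$, the position $\zeta^i_t$ of the exceptional label is the \emph{tracer} of $i$. By the lemma, applied repeatedly for the second formula,
\begin{equation}\label{E:del}
\mu_t-\mu^i_t=\pm N^{-1}\dirac_{\zeta^i_t},\qquad |\mu_t(g)-\mu_t^J(g)|\le|J|\,\|g\|/N .
\end{equation}

A \emph{chain} from $i$ of length $|\gamma|=n\ge0$ is a list $\gamma=(i_0,\dots,i_n;t_1,\dots,t_n)$ of distinct labels and of times $0<t_1<\dots<t_n\le T$, such that $i_0=i$ and $\{i_{k-1},i_k\}$ rings at $t_k$ for each $k$. The labels need not be alive. The path of the chain is $z^\gamma_r:=X_{i_k}(r)$ for $t_k\le r<t_{k+1}$, where $t_0:=0$ and $t_{n+1}:=\infty$. By Lemma \ref{L:one}, $\zeta^i$ is the path of a chain from $i$. So for every functional $F\ge0$,
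\begin{equation}\label{E:union}
F(\zeta^i)\le\sum_\gamma F(z^\gamma),
\end{equation}
where $\gamma$ runs over the chains from $i$. This also holds if $F$ depends on the rest of the system.

\begin{lem}[Step 1]\label{L:chain}
For every label $i$, every Borel $g\ge0$, and $0\le s\le t\le T$,
\begin{equation}\label{E:chain}
\E\sum_\gamma g(z^\gamma_t)\le C\,m(g),\qquad
\E\sum_\gamma4^{|\gamma|}\Big(\int_s^tb(z^\gamma_r)\,dr\Big)^2\le C(t-s)^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $Lh(x):=4\|u_0\|\int\ell(x,y)h(y)\,m(dy)$ and
\[
S_t:=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}P_{t_1}LP_{t_2-t_1}L\cdots LP_{t-t_n}\,dt_1\cdots dt_n .
\]
For fixed $N$ the operator $L$ is bounded, so the series converges. The operators $S_t$ are positive and $m$-symmetric, and $S_t=P_t+\int_0^tP_{t-s}LS_s\,ds$. By \eqref{E:b} and \eqref{E:l}, $\|P_rLh\|\le Cr^{-1/2}\|h\|$. Apply \eqref{E:Gron} to $\|S_t1\|$. Apply it also to $\|S_tb-P_tb\|$, using $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. This gives, uniformly in $N$,
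\begin{equation}\label{E:S}
\|S_t1\|\le C,\qquad\|S_tb\|\le Ct^{-1/2}.
\end{equation}

Now fix the labels $i_0,\dots,i_n$ of a chain. Given the paths, the $n$ pairs involved ring according to independent Poisson processes. In expectation, the sum over the ring times therefore becomes an integral against
\[
N^{-n}\prod_{k=1}^n\ell\big(X_{i_{k-1}}(t_k),X_{i_k}(t_k)\big)\,dt_1\cdots dt_n .
\]
The paths $X_{i_k}$ are independent. Each is used only during $[t_k,t_{k+1}]$, and $X_{i_k}(t_k)$ has density at most $\|u_0\|$. There are at most $N^n$ choices of $i_1,\dots,i_n$, which cancels the factor $N^{-n}$. So the chains of length $n$, weighted by $4^n$, are dominated by the path that starts from the measure $\|u_0\|m$, diffuses between the times $t_k$, and jumps with the kernel $L$ at those times.

Let $r\le r'\le T$ and $g,h\ge0$. Sum over $n$, sorting the jump times into $(0,r)$, $(r,r')$ and $(r',T)$. By symmetry and \eqref{E:S},
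\[
\E\sum_\gamma4^{|\gamma|}g(z^\gamma_r)\,h(z^\gamma_{r'})
\le\|u_0\|\;m\Big(S_r\big[g\,S_{r'-r}(h\,S_{T-r'}1)\big]\Big)\le C\,m(g)\,\|S_{r'-r}h\| .
\]
The choice $h=1$ gives the first bound. For $g=h=b$ the right side is at most $C(r'-r)^{-1/2}$, and integrating over $s<r<r'<t$ gives the second.
\end{proof}

\subsection{Variance bounds and the Boltzmann--Gibbs principle}\label{S:BG}

Let $\omega_i:=(X_i,(\Pi_{ij})_j)$ for a positive label $i$, and $\omega_i:=X_i$ for a negative one. These $2N$ variables are independent and determine the system, and $\mu^i$ does not depend on $\omega_i$. By (F3), every bounded functional $F$ of the trajectory satisfies
\begin{equation}\label{E:ES}
\Var F(\mu)\le2N\max_i\E\big(F(\mu)-F(\mu^i)\big)^2 .
\end{equation}

\begin{lem}[Step 2]\label{L:var}
Let $t\le T$, let $g$ be a bounded Borel function on $E$, and let $K$ be a Borel function on $E\times E$ with $|K|\le\ell$.
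\begin{enumerate}
\item[\rm(a)] $\E\,\xi_t(g)^2\le C\,m(g^2)/N$.
\item[\rm(b)] If $J$ is a set of labels and $x$ is a $\G_J$-measurable random point of $E$, then
\[
\E\big[\xi_t(K(x,\cdot))^2\,\big|\,\G_J\big]^{1/2}\le C(1+|J|)\,\eps\,b(x).
\]
\item[\rm(c)] $\displaystyle\E\int|g(x)|\,\big|\xi_t(K(x,\cdot))\big|\,(\mu_t+\bar\mu_t)(dx)\le C\eps\,m(|g|b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{E:ES} and \eqref{E:del}, the variance is at most $2N^{-1}\max_i\E\,g(\zeta^i_t)^2$. Now use \eqref{E:union} and the first bound in \eqref{E:chain}.

(b) Put $h:=K(x,\cdot)$. By \eqref{E:del} and \eqref{E:l},
\begin{equation}\label{E:swap}
|\xi_t(h)-(\mu^J_t-\bar\mu_t)(h)|\le C|J|\,\eps^2b(x).
\end{equation}
If $x$ is deterministic, (a) and \eqref{E:l} give $\|\xi_t(h)\|_2\le C\eps\,b(x)$. Hence $\|(\mu^J_t-\bar\mu_t)(h)\|_2\le C(1+|J|)\eps\,b(x)$. Since $\mu^J$ is independent of $\G_J$, this last bound holds conditionally on $\G_J$ when $x$ is $\G_J$-measurable. A second use of \eqref{E:swap} proves (b).

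(c) For $\bar\mu_t$, use (b) with $J=\emptyset$. For $\mu_t$, use $\mu_t\le N^{-1}\sum_i\dirac_{X_i(t)}$ and apply (b) to the $i$th term with $J=\{i\}$ and $x=X_i(t)$.
\end{proof}

\begin{thm}[Step 2: Boltzmann--Gibbs principle]\label{T:BG}
For every bounded Borel function $w$ on $[0,T]\times E$ and $0\le s\le t\le T$,
\[
\E\big(R_t[w]-R_s[w]\big)^2\le C\eps^2\|w\|^2(t-s)^{3/2},\qquad
\E\big(V_t[w]-V_s[w]\big)^2\le C\|w\|^2(t-s)^{3/2}.
\]
\end{thm}

\begin{proof}
We may assume $\|w\|\le1$. Then $|K_r|\le\ell$ and $|B_rw_r|\le Cb$. Both increments are centred, so we can apply \eqref{E:ES}, regarding $\bar\mu$ as fixed.

Replacing $\mu$ by $\mu^i$ changes $V_t-V_s$ by at most $CN^{-1/2}\int_s^tb(\zeta^i_r)\,dr$. So the bound for $V$ follows from \eqref{E:ES}, \eqref{E:union} and \eqref{E:chain}.

The kernel $K_r$ is symmetric and vanishes on the diagonal of $E\times E$. By \eqref{E:del}, replacing $\mu$ by $\mu^i$ therefore changes $\xi_r^{\otimes2}(K_r)$ by exactly $\pm2N^{-1}\xi_r(K_r(\zeta^i_r,\cdot))$. By \eqref{E:ES} and \eqref{E:union},
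\[
\E(R_t-R_s)^2\le8\max_i\E\sum_\gamma\Big(\int_s^t\big|\xi_r(K_r(z^\gamma_r,\cdot))\big|\,dr\Big)^2 .
\]
Group the chains according to their labels $(i_0,\dots,i_n)$, and let $J=\{i_0,\dots,i_n\}$. The chains in one group are finite in number, and they and their paths are $\G_J$-measurable. For each of them, Minkowski's inequality and Lemma \ref{L:var}(b) give
\[
\E\Big[\Big(\int_s^t\big|\xi_r(K_r(z^\gamma_r,\cdot))\big|\,dr\Big)^2\,\Big|\,\G_J\Big]
\le C(n+2)^2\eps^2\Big(\int_s^tb(z^\gamma_r)\,dr\Big)^2 .
\]
Since $(n+2)^2\le4^{n+1}$, the second bound in \eqref{E:chain} completes the proof.
\end{proof}

\subsection{Proof of main theorem}\label{S:final}

Call a pair $(w,g)$ \emph{admissible} on $[0,t]$ if $g$ is a bounded Borel function and, for some $\phi\in C(E)$,
\[
w_s=P_{t-s}\phi-\int_s^tP_{r-s}\,g_r\,dr,\qquad0\le s\le t .
\]
Then $w$ is continuous. For example, the time-independent pair $(\phi_k,-\theta_k\phi_k)$ is admissible.

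\begin{lem}[Step 3]\label{L:Ito}
Let $(w,g)$ be admissible on $[0,t]$. Then $w\in L^2(0,t;W^{1,2})$ and
\begin{equation}\label{E:energy}
m(w_0^2)+\int_0^tm(\Gamma w_s)\,ds=m(w_t^2)-2\int_0^tm(w_sg_s)\,ds .
\end{equation}
Moreover, for $s\le t$,
\begin{equation}\label{E:Ito}
\mu_s(w_s)=\mu_0(w_0)+\int_0^s\Big(\mu_r(g_r)-\tfrac12\mu_r^{\otimes2}(\ell\,w_r^\oplus)\Big)dr+N^{-1/2}M^N_s[w].
\end{equation}
Here $M^N[w]$ is a square integrable martingale with jumps at most $2\|w\|/\sqrt N$ and bracket
\begin{equation}\label{E:bracket}
\langle M^N[w]\rangle_s=\int_0^s\Big(\mu_r(\Gamma w_r)+\tfrac12\mu_r^{\otimes2}\big(\ell\,(w_r^\oplus)^2\big)\Big)dr .
\end{equation}
\end{lem}

\begin{proof}
The coefficients $a_k(s):=m(w_s\phi_k)$ are absolutely continuous, and $a_k'=\theta_ka_k+m(g_s\phi_k)$. Multiply by $2a_k$, integrate in time and sum over $k$. Since $2\sum_k\theta_ka_k^2=m(\Gamma w_s)$, this gives the first assertion.

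By the Markov property, $Y_i(s):=w_s(X_i(s))-w_0(X_i(0))-\int_0^sg_r(X_i(r))\,dr$ is a continuous martingale. We claim that its bracket is $\int_0^s\Gamma w_r(X_i(r))\,dr$. If $w$ and $g$ are replaced by their projections on $\phi_1,\dots,\phi_n$, this follows from (F2) and integration by parts. The density of $X_i(r)$ is bounded. So as $n\to\infty$, the projected martingales converge in $L^2(\mathbb P)$ and their brackets converge in $L^1(\mathbb P)$. This proves the claim.

Stop each $Y_i$ at the death of $i$ and sum over $i$. What remains of the increment of $N\mu_s(w_s)$, besides the drift $N\mu_r(g_r)\,dr$, is a jump $-w_r^\oplus(X_i(r),X_j(r))$ at each annihilation. These jumps occur at rate $\ell(X_i(r),X_j(r))/N$ for each unordered living pair. Compensating them gives \eqref{E:Ito}. The stopped $Y_i$ are orthogonal to each other and to the compensated jumps, which gives \eqref{E:bracket}.
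\end{proof}

Subtracting expectations in \eqref{E:Ito} and using \eqref{E:split}, we obtain
\begin{equation}\label{E:Z}
\ZZ^N_s(w_s)=\ZZ^N_0(w_0)+\int_0^s\ZZ^N_r(g_r)\,dr-V_s[w]-R_s[w]+M^N_s[w].
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:u} (Step 4)]
Take expectations in \eqref{E:Ito} with $w_s=P_{t-s}\phi$ and $g=0$. By the symmetry of $\ell$,
\[
\bar\mu_t(\phi)=m(\phi\,P_tu_0)-\int_0^t\E\int P_{t-s}\phi(x)\;\mu_s(\ell(x,\cdot))\,\mu_s(dx)\,ds .
\]
By Lemma \ref{L:var}(c) and \eqref{E:b}, replacing $\mu_s(\ell(x,\cdot))$ by $\bar\mu_s(\ell(x,\cdot))$ costs at most
\[
C\eps\int_0^tm(b\,P_{t-s}|\phi|)\,ds=C\eps\int_0^tm(|\phi|\,P_{t-s}b)\,ds\le C\eps\,m(|\phi|).
\]
Since $\phi\in C(E)$ is arbitrary,
\begin{equation}\label{E:f}
\Big\|f_t-P_tu_0+\int_0^tG^N_{t-s}(f_s\otimes f_s)\,ds\Big\|_{L^\infty(m)}\le C\eps .
\end{equation}

Let $u\in C([0,T]\times E)$ solve \eqref{E:u} with $u_s$ replaced, inside the integral, by $\tilde u_s:=(u_s\vee0)\wedge\|u_0\|$. This equation is globally Lipschitz, so the solution exists. Subtract it from \eqref{E:f} and write
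\[
G^N(f\otimes f)-G(\tilde u\otimes\tilde u)=G^N(f\otimes f-\tilde u\otimes\tilde u)+(G^N-G)(\tilde u\otimes\tilde u).
\]
Since $|f-\tilde u|\le|f-u|$, the estimates \eqref{E:G1}--\eqref{E:Gron} give $\sup_t\|f_t-u_t\|_{L^\infty(m)}\to0$. Hence $0\le u\le\|u_0\|$, so $\tilde u=u$ and $u$ solves \eqref{E:u}. Uniqueness follows from \eqref{E:G1} and \eqref{E:Gron}.
\end{proof}

\begin{lem}[Step 4]\label{L:dual}
Let $t\le T$ and $\phi\in C(E)$. Equation \eqref{E:v} has a unique solution $v\in C([0,t]\times E)$, and so does
\begin{equation}\label{E:vN}
v^N_s=P_{t-s}\phi-\int_s^tP_{r-s}\,B_rv^N_r\,dr .
\end{equation}
Moreover $v^N\to v$ uniformly and in $L^2(0,t;W^{1,2})$.
\end{lem}

\begin{proof}
Since $P_{r-s}B_r\psi=G^N_{r-s}(\psi^\oplus\cdot(1\otimes f_r))$, equation \eqref{E:vN} is \eqref{E:v} with $(G^N,f)$ in place of $(G,u)$. By \eqref{E:G1}, both are solved uniquely by contraction, with solutions bounded by $C\|\phi\|$. The difference of the two integrands is
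\[
G^N_{r-s}\big((v^N_r-v_r)^\oplus\cdot(1\otimes f_r)\big)+G^N_{r-s}\big(v_r^\oplus\cdot(1\otimes(f_r-u_r))\big)+(G^N_{r-s}-G_{r-s})\big(v_r^\oplus\cdot(1\otimes u_r)\big).
\]
So uniform convergence follows from Proposition \ref{P:u} and \eqref{E:G1}--\eqref{E:Gron}.

The pair $(v^N,g^N)$ with $g^N_r:=B_rv^N_r$ is admissible, and $m(|g^N_r|)\le C\|\phi\|$ by \eqref{E:b} and \eqref{E:l}. Apply \eqref{E:energy} to $v^N-v^{N'}$, which vanishes at time $t$:
\[
\int_0^tm\big(\Gamma(v^N_s-v^{N'}_s)\big)\,ds\le C\|\phi\|\,\|v^N-v^{N'}\| .
\]
Hence $(v^N)$ is a Cauchy sequence in $L^2(0,t;W^{1,2})$.
\end{proof}

We write $Q^N_{s,t}\phi:=v^N_s$. With this test function the two drift terms in \eqref{E:Z} cancel, and so
\begin{equation}\label{E:mild}
\ZZ^N_t(\phi)=\ZZ^N_0(v^N_0)+M^N_t[v^N]-R_t[v^N].
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
\textbf{Step 5: Finite dimensional distributions.}
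Fix $t_1,\dots,t_n\in[0,T]$ and $\psi_1,\dots,\psi_n\in C(E)$, and put
\[
w^N_s:=\sum_j\1_{\{s\le t_j\}}\,Q^N_{s,t_j}\psi_j,\qquad w_s:=\sum_j\1_{\{s\le t_j\}}\,Q_{s,t_j}\psi_j .
\]
By Lemma \ref{L:dual}, $w^N\to w$ uniformly and in $L^2(0,T;W^{1,2})$. In this step, constants may depend on the $\psi_j$. Summing \eqref{E:mild} over $j$ gives
\begin{equation}\label{E:sum}
\sum_j\ZZ^N_{t_j}(\psi_j)=\ZZ^N_0(w^N_0)+M^N_T[w^N]-R_T[w^N].
\end{equation}
Here $M^N[w^N]$ is the sum of the $n$ martingales, the $j$th one stopped at $t_j$. By polarization, its bracket is still given by \eqref{E:bracket}. The last term in \eqref{E:sum} tends to $0$ in $L^2(\mathbb P)$ by Theorem \ref{T:BG}.

We claim that, for every $t\le T$,
\begin{equation}\label{E:qv}
\langle M^N[w^N]\rangle_t\longrightarrow\int_0^tq_r(w_r)\,dr\qquad\text{in }L^1(\mathbb P).
\end{equation}
Consider the first term of \eqref{E:bracket}. For bounded $h$, Lemma \ref{L:var}(a) and Proposition \ref{P:u} give
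\[
\E\int_0^T|\mu_r(h_r)-m(u_rh_r)|\,dr\longrightarrow0 .
\]
The left side is always at most $2\|u_0\|\,\|h\|_{L^1(dr\otimes m)}$. So the convergence extends to integrable $h$, and to sequences $h^N$ that converge in $L^1(dr\otimes m)$. We apply this to $\Gamma w^N\to\Gamma w$.

For the second term, let $K:=\ell\,(w_r^{N\oplus})^2$. This kernel is symmetric and $|K|\le C\ell$. Therefore
\[
\mu_r^{\otimes2}(K)-\bar\mu_r^{\otimes2}(K)=\int\xi_r(K(x,\cdot))\,(\mu_r+\bar\mu_r)(dx),
\]
and this has $L^1(\mathbb P)$ norm at most $C\eps$ by Lemma \ref{L:var}(c). By Proposition \ref{P:u} and the weak convergence to $\Lambda$, the bounded quantity $\frac12\bar\mu_r^{\otimes2}(K)$ tends to $\frac12\Lambda\big((w_r^\oplus)^2\,u_r\otimes u_r\big)$. This is the boundary term of $q_r(w_r)$, so \eqref{E:qv} holds.

The variable $\ZZ^N_0(w^N_0)$ is a sum of $2N$ independent centred terms of size $O(N^{-1/2})$, one for each initial position. Reveal them at equally spaced times in $[-1,0]$, positive labels first, and then continue with $M^N[w^N]$. This yields one martingale on $[-1,T]$, with jumps $O(N^{-1/2})$. On $[-1,0]$ its bracket is deterministic and converges to a continuous piecewise linear function with final value $q^{\rm in}(w_0)$. By (F4) and \eqref{E:qv}, the sum \eqref{E:sum} converges in law to a centred Gaussian variable with variance
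\[
q^{\rm in}(w_0)+\int_0^Tq_r(w_r)\,dr .
\]
This is the law of $\ZZ_0(w_0)+\int_0^TdM_r(w_r)$. By the Cram\'er--Wold device, the finite dimensional distributions of $(\ZZ^N_t(\phi))_{t\le T,\,\phi\in C(E)}$ converge to those of the right side of \eqref{E:OU}.

\medskip\noindent
\textbf{Step 6: Tightness.}
Equation \eqref{E:Z} for the pair $(\phi_k,-\theta_k\phi_k)$ reads
\[
\ZZ^N_t(\phi_k)=\ZZ^N_0(\phi_k)+M^N_t[\phi_k]+H_t,\qquad
H_t:=-\theta_k\int_0^t\ZZ^N_r(\phi_k)\,dr-V_t[\phi_k]-R_t[\phi_k].
\]
Lemma \ref{L:var}(a) gives $\E\,\ZZ^N_r(\phi_k)^2\le C$. Together with Theorem \ref{T:BG}, this shows that the continuous process $H$ satisfies
\[
\E(H_t-H_s)^2\le C(\theta_k^2+\|\phi_k\|^2)\,|t-s|^{3/2}.
\]
So $H$ is tight by (F5). The proof of \eqref{E:qv} also applies to $w^N=w=\phi_k$, so $M^N[\phi_k]$ converges to a continuous process by (F4). Hence each coordinate $\ZZ^N(\phi_k)$ is tight, with continuous limit points. The same then holds for any finite set of coordinates.

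Comparison with the independent paths gives $\E\,\mu_r^{\otimes2}(\ell)\le\|u_0\|^2\,m^{\otimes2}(\ell)\le C$. Thus $\E\,M^N_T[\phi_k]^2\le C(\theta_k+\|\phi_k\|^2)$ by \eqref{E:bracket}. Doob's inequality, (F5) and \eqref{E:eigen} now yield
\[
\E\sup_{t\le T}\ZZ^N_t(\phi_k)^2\le C(1+\theta_k)^{2\vee(d/2)} .
\]
Since $\alpha-2\vee(d/2)>d/2$, it follows from \eqref{E:eigen} that
\[
\sup_N\,\E\sup_{t\le T}\sum_{k>n}(1+\theta_k)^{-\alpha}\,\ZZ^N_t(\phi_k)^2\longrightarrow0\qquad\text{as }n\to\infty .
\]
So $\ZZ^N$ is uniformly close to its projections on finitely many coordinates. Therefore $(\ZZ^N)$ is tight in $D([0,T],\HH_{-\alpha})$, and every limit point is continuous. By Step 5, every limit point has the law given by \eqref{E:OU}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH91} R. F. Bass and P. Hsu. Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains. \emph{Ann. Probab.} \textbf{19} (1991), 486--508.

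\bibitem{BD24} A. Bernou and M. Duerinckx. Uniform-in-time estimates on corrections to mean field for interacting Brownian particles. arXiv:2405.19306.

\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BL91} M. Bramson and J. L. Lebowitz. Asymptotic behavior of densities for two-particle annihilating random walks. \emph{J. Stat. Phys.} \textbf{62} (1991), 297--372.

\bibitem{BR84} T. Brox and H. Rost. Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities. \emph{Ann. Probab.} \textbf{12} (1984), 742--759.

\bibitem{CRS18} M. Cabezas, L. T. Rolla and V. Sidoravicius. Recurrence and density decay for diffusion-limited annihilating systems. \emph{Probab. Theory Related Fields} \textbf{170} (2018), 587--615.

\bibitem{CF15} Z.-Q. Chen and W.-T. Fan. Functional central limit theorem for Brownian particles in domains with Robin boundary condition. \emph{J. Funct. Anal.} \textbf{269} (2015), 3765--3811.

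\bibitem{CF16} Z.-Q. Chen and W.-T. Fan. Fluctuation limit for interacting diffusions with partial annihilations through membranes. \emph{J. Stat. Phys.} \textbf{164} (2016), 890--936. arXiv:1410.5905.

\bibitem{CF17} Z.-Q. Chen and W.-T. Fan. Systems of interacting diffusions with partial annihilation through membranes. \emph{Ann. Probab.} \textbf{45} (2017), 100--146.

\bibitem{Di88} P. Dittrich. A stochastic particle system: fluctuations around a nonlinear reaction-diffusion equation. \emph{Stochastic Process. Appl.} \textbf{30} (1988), 149--164.

\bibitem{Du21} M. Duerinckx. On the size of chaos via Glauber calculus in the classical mean-field dynamics. \emph{Comm. Math. Phys.} \textbf{382} (2021), 613--653.

\bibitem{ES81} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9} (1981), 586--596.

\bibitem{Fan19} W.-T. Fan. Correlation function methods for a system of annihilating Brownian particles. arXiv:1908.05654.

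\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{GM94} C. Graham and S. M\'el\'eard. Chaos hypothesis for a system interacting through shared resources. \emph{Probab. Theory Related Fields} \textbf{100} (1994), 157--174.

\bibitem{GSC11} P. Gyrya and L. Saloff-Coste. \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}. Ast\'erisque \textbf{336}, 2011.

\bibitem{JS03} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{RY99} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{TWZ19} Z. G. Tang, X. Wu and Y. Zhang. Towards a better understanding of randomized greedy matching. arXiv:1907.05135.

\end{thebibliography}

\end{document}
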